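# Online submodular maximization with preemption: 0.3178 is optimal for partition matroids, but not for cardinality constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal competitive ratio for online monotone submodular maximization with preemption under a partition matroid. It is ρ\* = 0.3178…, the ratio attained by Chan et al. in 2016. The same constant has been the best known guarantee for a cardinality constraint. We show that the optimal ratio there lies between 0.3743 and 0.4904. Thus a cardinality constraint is strictly easier than a partition matroid in the online model, and strictly harder online than in one-pass streaming. We also improve the guarantee for unconstrained non-monotone maximization from 1/e to √2 − 1.

## 1. Model, previous work and results

We use the model of Buchbinder, Feldman and Schwartz [1]. Elements arrive one at a time, and their number is unknown. The algorithm may query a nonnegative submodular function f on any set of elements seen so far. It must hold a feasible set at all times. It may accept the arriving element and discard held elements, but a rejected or discarded element is lost.

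An algorithm is *c-competitive* if its final set S satisfies E f(S) ≥ c·OPT on every fixed input. We write f(u | S) = f(S+u) − f(S). Let a = 1.146… be the positive root of eᵃ = a+2, and put

$$\rho^*=e^{-a}=\frac1{a+2}=0.3178\ldots$$

### Previous work

For monotone f, ratio 1/4 is achievable under any matroid [2, 3]. Chan, Huang, Jiang, Kang and Tang [3] gave randomized algorithms for partition matroids with ratio arbitrarily close to ρ\*. They also approached ρ\* deterministically for a cardinality constraint k → ∞. Their matching impossibility result covers only deterministic algorithms that accept an element only when the objective strictly increases. For randomized algorithms, [1] proved an upper bound of 3/4.

In one-pass streaming, the algorithm may store an infeasible set and choose its solution at the end. There the optimal ratio for a cardinality constraint is 1/2 [4, 5], and ρ\* is achievable for matroids [6].

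Hajiaghayi, Mittal and Monemizadeh [7] recently showed that streaming algorithms with k·polylog(n) bits cannot beat 0.31857 on partition matroids of rank k. Their proof uses a numerically optimized, computer-verified certificate, and they conjecture that ρ\* is the true streaming threshold. The bounds of [5, 7] are stated for limited memory, but we treat 1/2 and 0.31857 as the bounds to beat.

For unconstrained non-monotone f, the best guarantee we know of is the 1/e of [1]. Polynomially many queries cannot beat 1/2 [8].

### New results

**Theorem 1.** For every ε > 0, no randomized online algorithm with preemption is (ρ\*+ε)-competitive under a partition matroid. This holds for weighted coverage functions and parts of capacity one. Together with [3], it shows that the optimal ratio is exactly ρ\*.

**Theorem 2.** For monotone f and every cardinality bound k, there is a randomized polynomial-time 0.3743-competitive algorithm. It maintains one ranking of the elements, independent of k, and holds the first k.

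**Theorem 3.** For monotone f, no randomized algorithm achieves, for all cardinality bounds k, a ratio greater than (39−4√2)/68 < 0.4904.

**Theorem 4.** For unconstrained non-monotone f, the algorithm of [1] is (√2−1)-competitive. Ratio √2−1−ε is achievable in polynomial time.

Theorems 1 and 3 allow unlimited computation, queries and memory.

| Problem | Previous algorithm | Previous upper bound | This paper |
|---|---|---|---|
| Partition matroid | ρ\* | 0.31857 (streaming) | **exactly ρ\*** |
| Cardinality | ρ\* | 1/2 (streaming) | **between 0.3743 and 0.4904** |
| Unconstrained | 1/e | 1/2 (polynomial time) | **at least 0.4142** |

### Credit for ideas

Theorem 1 uses the architecture of [7]: sellers with martingale prices, buyers that watch a random walk, hidden keys, and tangent-line charging. Our contribution is an explicit buyer rule and pricing, together with a supermartingale argument that gives the exact constant. That argument uses the irrevocability of online decisions, so it does not settle the streaming conjecture.

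Hiding one good element in each layer follows [5]. Theorem 2 combines threshold sets, as in [4], with the standard device of a randomly shifted geometric grid.

## 2. Partition matroids: proof of Theorem 1

We first analyze a game on a single random walk. We then build an instance in which the algorithm must play this game in every part of the matroid.

### 2.1 A game on one random walk

Fix γ > 1 and integers A ≥ H ≥ 1. Put

$$\eta=1-1/\gamma,\qquad \rho=\gamma^{-A},\qquad D=A-H.$$

Let X be a walk from 0 whose steps are +1 with probability 1/(1+γ) and −1 otherwise. The *price* $M_t=\gamma^{X_t}$ is a martingale. The walk ever reaches level i ≥ 0 with probability $\gamma^{-i}$.

For a time τ, let σ(τ) be the first t ≥ τ at which $X_t-\min_{\tau\le s\le t}X_s=H$. Define

$$R(\tau)=\max\Big\{\gamma^{-H}M_{\sigma(\tau)},\ \rho\sup_{t\ge\sigma(\tau)}M_t\Big\}.$$

The ratio $R(\tau)/M_\tau$ depends only on the steps after τ.

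**Buyers.** A buyer following this walk makes an *offer* at time 0 and at each new strict minimum before σ = σ(0). An offer at level −ℓ has *depth* ℓ. By the gambler's ruin formula, each offer is the last one with probability

$$q=\frac{\gamma-1}{\gamma^{H+1}-1}.$$

The depth Λ of the last offer is therefore geometric, and $M_\sigma=\gamma^{H-\Lambda}$. The price is bounded up to σ, so optional stopping gives

$$\sum_{\ell\ge0}q(1-q)^\ell\gamma^{-\ell}=\gamma^{-H}.\tag{1}$$

The buyer's *slope* is θ = min{1, R(0)}. If it makes an offer of depth ℓ at time t, then σ(t) = σ, and hence

$$\theta=\min\{1,\ \gamma^{-\ell}R(t)/M_t\}.\tag{2}$$

Put $\psi(\theta)=1-\theta+\theta\ln\theta=\int_\theta^1(-\ln u)\,du$, and define

$$v=\gamma^D-1-\eta D-\eta\,\mathbb E[M_\sigma X_\sigma].$$

**Lemma 5.** For every ε > 0, the parameters can be chosen so that v ≤ 0 and $\mathbb E\psi(\theta)+\rho\gamma^{-H}\le\rho^*+\varepsilon$.

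*Proof.* Put y = 1+1/a, so that ρ\* < 1/y. Fix r ∈ (ρ\*, 1/y). Let γ decrease to 1, and choose H and A so that $\gamma^H\to y$ and ρ → r. Eventually A > H.

We have η/ln γ → 1 and q/ln γ → a. Thus Λ ln γ converges in law to an exponential variable of rate a. It follows that

$$\eta\,\mathbb E[M_\sigma X_\sigma]\to\ln y-\frac1{1+a},\qquad v\to\frac{1/r-1}{y}+\ln r.$$

The last expression vanishes at r = ρ\* and is strictly decreasing for r < 1/y. So eventually v < 0.

For i ≥ 1, the event $\theta\le\gamma^{-i}$ says that the walk reaches −i before σ and never afterwards reaches A−i+1. This uses A ≥ H: such a rise would trigger σ before it ended. Hence

$$\Pr[\theta\le\gamma^{-i}]=(1-q)^i(1-\rho/\gamma).$$

So Pr[θ ≤ u] → (1−r)uᵃ for 0 < u < 1. By dominated convergence,

$$\mathbb E\psi(\theta)+\rho\gamma^{-H}\to\frac{1-r}{(1+a)^2}+\frac{ra}{1+a}.$$

Since 1−ρ\* = (1+a)ρ\*, this limit tends to ρ\* as r decreases to ρ\*. ∎

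**Sellers.** Fix an integer J ≥ 1. A seller following the walk makes a *sale* when X first reaches each of the levels 0, …, J−1. A player holds at most one sale and can take a sale only when it occurs. If it holds the sale of time τ at a fixed finite horizon, its reward is

$$\widetilde R(\tau)=\min\{R(\tau),\gamma^{J+H}\}.$$

The player may use any filtration $(\mathcal F_t)$ to which the walk is adapted and in which each step is independent of the past.

**Lemma 6.** If v ≤ 0, the expected reward of every player is at most ρ(1+ηn), where n = J+H+A.

*Proof.* Rewards are nonnegative. So we may assume that the player takes the sale at time 0 and discards a sale only to take another.

Let $B=\rho\min\{\sup_t M_t,\gamma^n\}$. If $\Pr[G\ge i]=\gamma^{-i}$ for an integer variable G ≥ 0, then for integers 0 ≤ d ≤ d′,

$$\mathbb E\min\{\max\{\gamma^d,\gamma^G\},\gamma^{d'}\}=\gamma^d+\eta(d'-d).$$

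For sale times t and τ, this gives

$$\mathbb E[B\mid\mathcal F_t]=\rho M_t\big(1+\eta(n-X_t)\big),$$

$$\mathbb E[\widetilde R(\tau)\mid\mathcal F_{\sigma(\tau)}]=\rho M_{\sigma(\tau)}\big(\gamma^D+\eta(n-X_{\sigma(\tau)}-D)\big).$$

For t ≥ τ, define the bounded martingale $V_\tau(t)=\mathbb E[\widetilde R(\tau)-B\mid\mathcal F_t]$. If t is a sale time with τ ≤ t ≤ σ(τ), optional stopping yields

$$V_\tau(t)=\rho M_t(\gamma^D-1-\eta D)-\rho\eta\Big(\mathbb E[M_{\sigma(\tau)}X_{\sigma(\tau)}\mid\mathcal F_t]-M_tX_t\Big).\tag{3}$$

In particular, $V_t(t)=\rho M_tv\le0$.

We claim that switching never helps: $V_\tau(t)\ge V_t(t)$ for all sale times τ ≤ t.

- Suppose t ≤ σ(τ). Then σ(τ) ≤ σ(t), because the minimum since τ is at most the minimum since t. The process $MX=M\log_\gamma M$ is a submartingale and is bounded on [t, σ(t)]. The claim follows from (3).
- Suppose t > σ(τ). Since t is a record time, the supremum of M after σ(τ) is its overall supremum. So $\widetilde R(\tau)\ge B$, and $V_\tau(t)\ge0\ge V_t(t)$.

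Let $\tau_t$ be the sale held at time t. By the claim, $V_{\tau_t}(t)$ is a supermartingale, and it starts at ρv ≤ 0. The expected reward is therefore at most E B = ρ(1+ηn). ∎

### 2.2 The instance

Fix ε > 0 and the parameters of Lemma 5. Choose J so that 1+η(J+H+A) ≤ (1+ε)ηJ, and put L = ⌈(1+ε)/ε²⌉. We will choose large integers T, N and m, in that order.

**Codes and keys.** A *code* is an array $x\in\{\pm1\}^{T\times N}$. Let μ be the product measure whose entries have the step law of the walk. We also use μ for the probability of a partial array.

Draw independent uniform *keys* $K_1,\dots,K_T\in[N]$. The *true step* of x at date t is $x_{t,K_t}$.

For each birth date b ∈ [T] and each code x, create a seller (b,x) and a buyer (b,x). Each starts at level 0 on date b and follows the true steps of x on later dates. The buyer has mass μ(x), so the total buyer mass is T. The seller owns L parts of the matroid, each of capacity one.

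**Markets.** Call a date t *active* if √T ≤ t ≤ T−√T. A *market* is a triple P = (t,g,z), where:

- t is an active date;
- $g=(g_{t+1},\dots,g_T)\in[N]^{T-t}$ is a guess of the future keys;
- z assigns all entries in rows i > t except the entries $(i,g_i)$.

The *guessed future* of a code x is $(x_{i,g_i})_{i>t}$. Membership in P is defined as follows.

- A seller belongs to P if it makes a sale at t, its code agrees with z, and its guessed future never takes it above its current level.
- A buyer belongs to P if it makes an offer at t, its code agrees with z, and its guessed future produces no further offer by date T.

Membership depends on the keys only through $K_1,\dots,K_t$.

Let $\eta_t$ and $q_t$ be the probabilities of these two conditions on the guessed future. Let $W_t$ be the sum of μ(x) times the current price over all sellers making a sale at t. Let $B_{t,\ell}$ be the mass of buyers making an offer of depth ℓ at t, and put $B_t=\sum_\ell B_{t,\ell}$.

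By independence, the buyers of P have total mass $\mu(z)q_tB_t$. Its sellers have total price-weighted mass $\mu(z)\eta_tW_t$.

Summing over birth dates shows that $B_{t,\ell}\le(1-q)^\ell$, with convergence as t → ∞. In the same way, each sale level j contributes $\gamma^j\gamma^{-j}=1$ to the limit of $W_t$. So, uniformly over active dates as T → ∞,

$$\eta_t\to\eta,\qquad q_t\to q,\qquad W_t\to J,\qquad B_t\to1/q.$$

These quantities do not depend on N or on the keys. Fix T so large that

$$\sum_{t\text{ active}}q_tB_t\ge\frac T{1+\varepsilon},\qquad \frac{q_t}{q\,\eta_tW_t}\le c:=\frac{1+\varepsilon}{\eta J}\quad\text{for all active }t.\tag{4}$$

**Elements.** Markets are presented in order of date, in a fixed order within each date. A market presents one *layer* for each part owned by each of its sellers, again in a fixed order. A layer consists of m elements of that part. One of them, chosen uniformly and independently, is *good*. The others are *bad*.

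If the seller has code x and current price w, the layer and its elements have *share*

$$s=\frac{\mu(x)\,w}{L\,\mu(z)\,\eta_tW_t}.$$

The shares $s_1,s_2,\dots$ of a market's layers sum to 1, and each is at most 1/L. Put

$$p_i=\frac{s_i}{1+\varepsilon-\sum_{j<i}s_j}.$$

Then

$$p_i\prod_{j<i}(1-p_j)=\frac{s_i}{1+\varepsilon},\qquad -\ln(1-p_i)\le(1+\varepsilon)p_i.\tag{5}$$

The inequality holds because $p_i\le1/(\varepsilon L)\le\varepsilon/(1+\varepsilon)$.

**Objective.** Consider an auxiliary experiment that marks each element independently, with the probability $p_i$ of its layer. An element e of market P *covers* all buyers of P if e is marked and no good element of an earlier layer of P is marked.

Let f(S) be the expected mass of buyers covered by S. This is a weighted coverage function on pairs (buyer, outcome of the marks).

Everything the algorithm can learn by the end of a layer of date t is determined by $K_1,\dots,K_t$ and by the good elements of *earlier* layers.

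### 2.3 The optimum

Take all good elements of all markets whose guess is entirely correct. A seller belongs to at most one such market, at the date of its last record up to T. So this set is independent.

A buyer also belongs to at most one such market, at the date of its last offer up to T. If it belongs to one, then by (5) it is covered with probability 1/(1+ε). By (4), for every outcome of the construction,

$$\mathrm{OPT}\ge T/(1+\varepsilon)^2.\tag{6}$$

### 2.4 The value of an online algorithm

At the end of a layer, the algorithm holds its good element with probability at most 1/m. The number of layers is bounded independently of m, and f ≤ T. So outcomes in which the final set S contains a good element contribute o(1) to E f(S) as m → ∞.

Suppose S contains only bad elements. For a buyer β, let $\zeta_\beta$ be the total share of the elements of S whose markets contain β. Condition on the marks of the good elements, then apply Jensen's inequality and (5). This shows that β is covered with probability at most $1-e^{-\zeta_\beta}$.

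For the analysis only, extend all true paths beyond T by one independent infinite sequence of steps. Each buyer then has a slope $\theta_\beta$. The tangent inequality $1-e^{-\zeta}\le\psi(\theta)+\theta\zeta$ gives

$$f(S)\le\sum_\beta\mu(\beta)\psi(\theta_\beta)+\sum_{e\in S}\operatorname{ch}(e),\qquad \operatorname{ch}(e)=s_e\sum_{\beta\in P(e)}\mu(\beta)\theta_\beta.\tag{7}$$

The first sum has expectation T·Eψ(θ). It remains to bound the charges.

Call an element of a market (t,g,z) *lucky* if $g_i=K_i$ for some i > t.

**Lucky elements.** What the algorithm holds at the end of date t is independent of the later keys. So a given part ends with a lucky element with probability at most T²/N. By (4) and θ ≤ 1, every element of a seller with code x has charge at most $c\gamma^J\mu(x)/L$. The expected total charge of lucky elements is therefore at most $c\gamma^JT^3/N$.

**Other elements.** Suppose e is not lucky. Then z specifies all true steps after t, so every buyer in e's market has the same true future as e's seller. Let that seller have code x and price w at date t, and evaluate R(t) on its walk. We obtain

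$$\begin{aligned}\operatorname{ch}(e)&=s_e\,\mu(z)\,q_t\sum_\ell B_{t,\ell}\min\{1,\gamma^{-\ell}R(t)/w\}\\&\le\frac{c\,\mu(x)\,w}{L}\sum_\ell q(1-q)^\ell\min\{1,\gamma^{-\ell}R(t)/w\}\\&\le\frac{c\,\mu(x)}{L}\min\{w,\gamma^{-H}R(t)\}\ \le\ \frac{c\,\mu(x)}{L}\,\gamma^{-H}\widetilde R(t).\end{aligned}\tag{8}$$

The successive steps use (2), (4), (1) and $w\le\gamma^J$.

**Applying Lemma 6.** Fix a birth date and one of the L part indices. Draw x from μ independently of the instance, and watch the corresponding part. The algorithm's choices through date t are determined by x, the keys through t, the good indices and its own coins.

Given this information, the next true step is +1 with probability equal to the frequency of +1 in the next row of x. In expectation, this frequency differs from 1/(1+γ) by at most $N^{-1/2}$.

Using extra coins, we can therefore couple the true walk, step by step, with a walk whose conditional step law is exactly that of Section 2.1. The two walks differ with probability at most T/√N.

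Consider the player that follows the algorithm until the first disagreement and never switches afterwards. Lemma 6 applies to this player, and rewards are bounded independently of N. So the expected value of $\widetilde R$ for the sale finally held in the part is at most ρ(1+ε)ηJ + o(1) as N → ∞.

Now sum (8) over all parts and substitute in (7). Taking N and then m large gives

$$\mathbb E f(S)\le T\big(\mathbb E\psi(\theta)+(1+\varepsilon)^2\rho\gamma^{-H}\big)+o(1)\le T(1+\varepsilon)^2(\rho^*+\varepsilon)+o(1).$$

By (6), on some fixed instance the algorithm's ratio is at most (1+ε)⁴(ρ\*+ε) + o(1). Since ε is arbitrary, Theorem 1 follows. ∎

## 3. An algorithm for a cardinality constraint: proof of Theorem 2

By subtracting f(∅), we may assume that f(∅) = 0.

**Algorithm.** Draw ξ uniformly from [0,1), and put $\lambda_i=3^{i+\xi}$ for i ∈ ℤ. Every element receives a permanent *level*. Let $Z_i$ be the set of elements seen so far whose level is at least i. When u arrives:

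1. Give u the largest level i such that $f(u\mid Z_i)\ge\lambda_i$. If there is none, give it level −∞.
2. Give u an independent uniform tag in [0,1].
3. Rank all elements by decreasing level, breaking ties by tag, and hold the first k.

The relative order of old elements never changes, so this is a valid preemptive algorithm. After t arrivals there are at most t+1 distinct sets $Z_i$. The next level can therefore be computed with O(t) queries.

**Analysis for fixed ξ.** The levels do not depend on the tags. Let $n_i$ be the final number of elements of level i. At the end,

$$f(Z_i)\ge\lambda_in_i,\qquad f(Z_i)\ge\mathrm{OPT}-k\lambda_i.\tag{9}$$

For the first inequality, add the elements of $Z_i$ in arrival order. Those of level i contribute at least $\lambda_i$ each, and the rest contribute at least 0. The second holds because every element outside $Z_i$ has marginal value less than $\lambda_i$ to $Z_i$.

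If every $Z_i$ has fewer than k elements, then (9) with i → −∞ shows that the algorithm is optimal. Otherwise, let i be the largest index with $|Z_i|\ge k$, and put

$$\lambda=\frac{k\lambda_i}{\mathrm{OPT}},\qquad V=\frac{f(Z_i)}{\mathrm{OPT}},\qquad U=\frac{f(Z_{i+1})}{\mathrm{OPT}}.$$

By (9) and monotonicity,

$$V\ge\max\{U,1-\lambda\},\qquad U\ge1-3\lambda,\qquad \frac{|Z_{i+1}|}k\le\sum_{j\ge1}\frac U{3^j\lambda}=\frac U{2\lambda}.$$

The algorithm holds all of $Z_{i+1}$. It holds each element of level i with probability $p=(k-|Z_{i+1}|)/n_i\le1$. The last bound and (9) give pV ≥ λ − U/2. By submodularity, the expected ratio Γ satisfies

$$\Gamma\ge U+p(V-U)\ge\max\{U,\lambda-U/2\}\ge2\lambda/3.\tag{10}$$

Let x be the unique number of the form $k\lambda_j/\mathrm{OPT}$ in [1/5, 3/5). Define

$$h_x(u)=u+\Big(x-\frac u2\Big)\Big(1-\frac u{1-x}\Big)=x+\frac{u(u+1-3x)}{2(1-x)}.$$

Let g(x) be the minimum of $h_x(u)$ over u ≥ max{0, 1−3x}. Both u = 2x and u = 1−x are admissible and satisfy $h_x(u)=u$. Hence g(x) ≤ min{2x, 1−x}.

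We claim that Γ ≥ g(x). Since λ/x is a power of 3, there are four cases.

- If λ ≤ x/3, then Γ ≥ U ≥ 1−x.
- If λ ≥ 3x, then Γ ≥ 2x by (10).
- If λ = x and U ≥ min{2x, 1−x}, then Γ ≥ U suffices.
- If λ = x and U < min{2x, 1−x}, then $\Gamma\ge U+pV(1-U/V)\ge h_x(U)$.

**Averaging over ξ.** Minimizing the quadratic gives

$$g(x)=\begin{cases}x+\dfrac{(1-3x)^2}{1-x},&x\le1/3,\\[2mm] x-\dfrac{(1-3x)^2}{8(1-x)},&x\ge1/3.\end{cases}$$

The variable x has density 1/(x ln 3). Using $\frac{(1-3x)^2}{x(1-x)}=\frac1x+\frac4{1-x}-9$, we obtain

$$\mathbb E\,g(x)=\frac{\frac25+\big(\ln\frac53+4\ln\frac65-\frac65\big)-\frac18\big(\ln\frac95+4\ln\frac53-\frac{12}5\big)}{\ln3}=0.37431\ldots\qquad∎$$

## 4. One half is unattainable: proof of Theorem 3

The input has stages of growing value. Each stage contains an instance on which 1/2 is tight. It is followed by elements that do not help at that stage but are needed at the next one.

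### 4.1 A gadget

Take n layers of m elements, arriving in order. Each layer has one independent, uniformly random good element, and the rest are bad. Put $\delta=n^{-1/2}$.

Draw b uniformly from [0,√n] and, independently, t from the exponential law of mean 1. Layer j is *alive* if b ≤ jδ < b+t. It is *last* if, in addition, b+t ≤ (j+1)δ.

For a set S, let $z_S$ be δ times the number of its bad elements in alive layers. Let $\chi_S=0$ if S contains the good element of a last layer, and $\chi_S=1$ otherwise. Define

$$u_t(z)=\begin{cases}e^{-t}(1+t-z),&z\le t,\\ e^{-z},&z\ge t,\end{cases}$$

$$G(S)=1-\mathbb E[\chi_Se^{-z_S}],\qquad \widehat G(S)=1-\mathbb E[\chi_Su_t(z_S)],$$

where the expectations are over (b,t).

**Lemma 7.**

1. G and Ĝ are monotone and submodular. The difference Ĝ−G is nonincreasing, takes values in [0,1/4], and equals 1/4 at ∅.
2. The set of good elements has G-value at least 1−2δ.
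3. The restriction of G to the first j layers does not depend on the good elements of layers j, …, n.
4. If S contains only bad elements, then for 0 < r ≤ 1,

$$G(S)\le(1-r)^2+\frac{r^2|S|}n,\qquad \widehat G(S)\le\frac14+\frac{|S|}{4n}.$$

*Proof.* (1) Both $e^{-z}$ and $u_t(z)$ are nonnegative, decreasing and convex. So each integrand is a product of nonnegative, nonincreasing, supermodular set functions, and it has the same three properties. The difference $e^{-z}-u_t(z)$ is nonnegative and nonincreasing. Finally, $\mathbb E[e^{-t}(1+t)]=3/4$.

(2) A last layer exists almost surely unless t ≤ δ or b+t > √n. Each of these events has probability at most δ.

(3) Condition on b and on layer j being alive. By memorylessness, it is last with probability $1-e^{-\delta}$. So its good element multiplies the conditional expectation of $\chi_Se^{-z_S}$ by $e^{-\delta}$, exactly as a bad element does.

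(4) For s ≥ 0, use the tangent bound $e^{-z}\ge e^{-st}(1+st-z)$. Given t, each layer is alive with probability at most t/√n. Hence

$$G(S)\le\frac{s^2}{(1+s)^2}+\frac{|S|}{n(1+s)^2}.$$

Put r = 1/(1+s). For s = 1, the tangent bound also holds for $u_t$. ∎

### 4.2 The stages

Let k = 17n. Stage i presents a gadget $A_i$ with 16n layers and then a gadget $B_i$ with n layers. For $S\subseteq A_i$ and $E\subseteq B_i$, define

$$f_i(S\cup E)=G_{A_i}(S)+G_{B_i}(E)\big(\widehat G_{A_i}(S)-G_{A_i}(S)\big).$$

By Lemma 7(1), all marginal values of $f_i$ are nonnegative and nonincreasing in both S and E. So $f=\sum_i4^if_i$ is monotone and submodular.

Present h+1 stages. The algorithm does not know the input length, so its guarantee applies at the end of every stage.

At the end of stage i ≥ 2, the good elements of $A_i$ and $B_{i-1}$ form a feasible set. Therefore

$$4^{-i}\,\mathrm{OPT}_i\ge\frac{17}{16}\Big(1-\frac2{\sqrt n}\Big).\tag{11}$$

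By Lemma 7(3), the algorithm holds a layer's good element at the end of that layer with probability at most k/m. Note that $\widehat G_{A_i}$ affects no query until all of $A_i$ has arrived. Also, $4^{-i}f\le4/3$ on the first i stages. By taking m large, we may therefore ignore outcomes in which a good element is retained.

Let $S_i$ be the set held after stage i. Write $a_j=|S_i\cap A_j|/n$ and $b_j=|S_i\cap B_j|/n$. Apply Lemma 7 with r = 1/√2 for $B_{i-1}$ and r = 1 for the other earlier gadgets. On $S_i$ this gives

$$f_i\le\frac14+\frac{a_i}{64},\qquad f_{i-1}\le\frac{a_{i-1}}{16}+\frac14\Big(\frac32-\sqrt2+\frac{b_{i-1}}2\Big),$$

$$f_j\le\frac{a_j}{16}+\frac{b_j}4\qquad(j\le i-2).$$

Put $d_i=|S_i\cap B_i|/n$. We have $\sum_j(a_j+b_j)\le17$. Discarded elements are lost, so $b_{i-1}\le d_{i-1}$. Hence

$$4^{-i}f(S_i)\le\frac{39-4\sqrt2+d_{i-1}-d_i}{64}.$$

Average over i = 2, …, h+1. The terms $d_{i-1}-d_i$ telescope and contribute at most 17/(64h). Comparing with (11) and letting h and n grow bounds the competitive ratio by (39−4√2)/68. ∎

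## 5. The unconstrained problem: proof of Theorem 4

Let F be the multilinear extension of f. The algorithm of [1] gives each element u an independent uniform $\theta_u\in[0,1]$. It holds u as long as $\partial_uF(\theta_u\mathbf 1_{N_t})\ge0$, where $N_t$ is the set of elements seen so far. By submodularity this derivative never increases over time, so the algorithm is valid.

Let O be an optimal set, and normalize f(O) = 1. On the final ground set, put

$$g_u(z)=\partial_uF(z\mathbf 1),\qquad \varphi(z)=F(z\mathbf 1),\qquad P=\sum_ug_u^+,\qquad Q=\sum_ug_u^-.$$

Then φ′ = P−Q. For every vector y, integration along the path $y\wedge z\mathbf 1$ and submodularity give

$$F(y)\ge f(\varnothing)+\sum_u\int_0^{y_u}g_u(z)\,dz.\tag{12}$$

Each $g_u$ is nonincreasing. The algorithm holds u independently, with probability equal to the length of $\{z:g_u(z)\ge0\}$. By (12), its expected value is at least $\varphi(0)+\int_0^1P$.

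F is nonnegative and concave along nonnegative directions. Therefore

$$1-z\le F(\mathbf 1_O\vee z\mathbf 1)\le\varphi(z)+(1-z)P(z),$$

$$z\le F(z\mathbf 1_O)\le\varphi(z)+zQ(z).$$

The analysis in [1] uses only the first of these inequalities. We combine the two.

Let $z_0=1-1/\sqrt2$ and $z_1=1/\sqrt2$. Define β = 1 on $[0,z_0]$, β = 0 on $[z_1,1]$, and

$$\beta(z)=\frac{1-2z^2}{4z(1-z)}\qquad\text{on }[z_0,z_1].$$

This function is continuous and takes values in [0,1]. On the middle interval it satisfies β′ = −(1−β)/(1−z) − β/z. There,

$$P=(1-\beta)P+\beta Q+\beta\varphi'\ge1+(\beta\varphi)'.$$

On the other two intervals, P ≥ (βφ)′. Integrating gives

$$\varphi(0)+\int_0^1P\ge z_1-z_0=\sqrt2-1.$$

**Polynomial time.** Use the correlated sampling of [1]. The i-th element u receives ⌈4i⁴/ε²⌉ samples. Each sample gives every element a permanent uniform label on arrival. Estimate $g_u(z)$ by the average marginal value of u to the other elements with label at most z.

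The estimate $\hat g_u$ is nonincreasing in both z and time. So the algorithm remains valid, and (12) applies conditionally on the samples. Marginal values lie in [−1,1], so the expected loss is at most

$$\sum_u\int_0^1\mathbb E|\hat g_u-g_u|\le\sum_{i\ge1}\frac{\varepsilon}{2i^2}<\varepsilon.\qquad∎$$

## 6. What remains open

Theorem 1 closes the partition matroid case. For general matroids, the optimal online ratio lies between 1/4 and ρ\*. We do not determine the exact ratio for a cardinality constraint or for the unconstrained problem.

## References

1. N. Buchbinder, M. Feldman, R. Schwartz. Online submodular maximization with preemption. SODA 2015. arXiv:1501.05801.
2. A. Chakrabarti, S. Kale. Submodular maximization meets streaming: matchings, matroids, and more. IPCO 2014.
3. T-H. H. Chan, Z. Huang, S. H.-C. Jiang, N. Kang, Z. G. Tang. Online submodular maximization with free disposal: randomization beats 1/4 for partition matroids. SODA 2017. arXiv:1610.07770.
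4. A. Badanidiyuru, B. Mirzasoleiman, A. Karbasi, A. Krause. Streaming submodular maximization: massive data summarization on the fly. KDD 2014.
5. M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. J. ACM, 2023. arXiv:2003.13459.
6. M. Feldman, P. Liu, A. Norouzi-Fard, O. Svensson, R. Zenklusen. Streaming submodular maximization under matroid constraints. arXiv:2107.07183.
7. M. Hajiaghayi, D. Mittal, M. Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684. Our comparisons are with the version dated December 8, 2026. The entry is also listed as "Optimal streaming submodular maximization over matroids and knapsacks", which may be a revision with a sharper streaming bound; we have not seen such a revision.
8. U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.
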